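\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-1}
\usepackage{bm}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Kp}{K_{\parallel}}

\begin{document}

\title{Nonlinear stability and final state of self-gravitating granular gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The plane-symmetric motion of inelastic hard spheres under their own gravity is analyzed with the full Boltzmann--Poisson equations, without linearization or hydrodynamic closure.
For any restitution coefficient below one, any periodic box, and initial data of any amplitude, it is shown that a solution that stays regular comes to rest along the axis.
Its density approaches either the uniform profile or patterns of infinitely thin sheets, each at the center of a void.
In the second case the time-averaged peak density grows faster than $t^2$.
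An explicit sufficient condition for this collapse is derived; on the homogeneous cooling state, the required amplitude decays at least as fast as $t^{-5/3}$.
These conclusions hold on both sides of the crossover between clustering and Jeans instability found in linear theory.
An isolated slab, for which no Jeans swindle is needed, either becomes singular in finite time or collapses to a single cold sheet.
\end{abstract}

\maketitle

\section{Introduction}
A gas of inelastic grains loses kinetic energy in every collision.
If it is uniform, its temperature falls according to Haff's law \cite{Haff}.
In a large system this homogeneous cooling state (HCS) breaks up into vortices and clusters \cite{GZ,BP}.
A self-gravitating gas forms clusters for another reason, the Jeans instability \cite{Jeans,BT}.
Both mechanisms are present in astrophysical clouds of dust and pebbles.

Tanogami \cite{Tanogami} compared them by linearizing the hydrodynamic equations about the HCS, for weak inelasticity and with the time dependence of the gravitational term frozen.
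Let $\rho_0$ be the mass density, $\omega_0$ the collision rate, $\alpha$ the restitution coefficient, and $\epsilon=1-\alpha^2$.
The conclusion was that clustering prevails for $\epsilon\omega_0\gg\sqrt{G\rho_0}$, and that the Jeans instability, accompanied by heating, prevails in the opposite limit.
Kremer \cite{Kremer} kept the time dependence and integrated the linearized Euler and moment equations.
Both studies describe only the onset of instability, and Ref.~\cite{Tanogami} leaves the nonlinear regime as an open problem.

The nonlinear results known to us concern other systems.
Density singularities have been found in granular hydrodynamics without gravity \cite{Fouxon} and in an external field \cite{Volfson}.
Self-gravity has been treated for sticky particles on a line \cite{ERS,Bonvin,BGSW}, which can neither rebound nor pass each other.
The grains of a dilute gas do both.
Three questions therefore remain: (i) which states a self-gravitating granular gas can reach, (ii) which initial conditions make it collapse, and (iii) whether collapse depends on the Jeans swindle, that is, on removing the mean density from Poisson's equation.

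In this paper we address these questions for flows that depend on one coordinate, which are the nonlinear continuation of the plane waves of linear theory.
We work with the Boltzmann--Poisson equations from which Refs.~\cite{Tanogami,Kremer} start.
Our tool is an average over pairs of particles, of the type introduced by Bony \cite{Bony} and applied to the elastic Boltzmann equation by Cercignani \cite{Cercignani}.
Jabin and Rey \cite{JR} used such averages with higher powers of the relative velocity, together with the inelastic dissipation, to derive sticky dynamics for a one-dimensional granular gas without gravity.
We borrow that idea.
The new step is to exploit the sign of the gravitational term and to combine it with a coarse-grained virial identity.

The results are as follows.
(i) A solution that stays regular comes to rest along the axis, and its density approaches either the uniform profile or patterns of sheets like Zel'dovich's pancakes \cite{Zeldovich}.
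The list of possible patterns does not depend on $\epsilon$ or on the mean free path.
(ii) An explicit inequality for the initial data guarantees collapse.
A density wave of any given amplitude collapses if it is imposed on the HCS late enough, whatever the initial value of $\epsilon\omega_0/\sqrt{G\rho_0}$.
(iii) An isolated slab collapses from every initial condition.
All of these are statements about regular solutions.
We do not prove that a solution stays regular forever, so each result includes a quantitative bound that holds as long as it does.

The paper is arranged as follows.
Section~\ref{sec:dim} anticipates the results by dimensional analysis.
Section~\ref{sec:eq} sets out the kinetic equations and the homogeneous solution.
Section~\ref{sec:nl} derives the three results, and Sec.~\ref{sec:end} discusses their scope.
The central inequality is proved in the Appendix.

\section{Dimensional analysis\label{sec:dim}}
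The estimates of this section are heuristic and are not used in the proofs.

First, consider the uniform gas of particles of mass $m$ and diameter $\sigma$ at temperature $T$.
The collision rate $\omega$ is proportional to $\sqrt{T}$, so Haff's law gives $\epsilon\omega\sim1/t$ at late times.
The gravitational rate $\sqrt{G\rho_0}$ is constant.
A gas that starts on the clustering side of the linear criterion thus leaves it within a few free-fall times.

Next, suppose that a layer with mass $\Sigma$ per unit area has formed.
Its pressure must carry its weight, so $\rho T/m\sim G\Sigma^2$, and its thickness is of order $T/(mG\Sigma)$.
Inside the layer,
\begin{equation}
\frac{\epsilon\omega}{\sqrt{G\rho}}\sim\frac{\epsilon\sigma^2\Sigma}{m},
\end{equation}
which no longer depends on $T$.
Cooling therefore keeps pace with gravity at every stage, and no finite thickness is selected.

Finally, the power dissipated per unit mass scales as $\rho T^{3/2}$, which is proportional to $\rho^{-1/2}$ at fixed pressure.
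Only a finite amount of energy is available, so $\int\rho^{-1/2}dt$ must converge.
We thus expect sheets of vanishing thickness whose density grows faster than $t^2$.

\section{Kinetic equations\label{sec:eq}}
\subsection{Boltzmann--Poisson equations}
We consider smooth hard spheres with constant $0<\alpha<1$.
As in Refs.~\cite{Tanogami,Kremer}, gravity acts only through the mean field.
The mass distribution $f(x,\bm{c},t)$ depends on a three-dimensional velocity $\bm{c}$ and has period $L$ in $x$.
We measure length, density, and time in units of $L$, $\rho_0$, and $(4\pi G\rho_0)^{-1/2}$.
With the Jeans swindle the equations are
\begin{gather}
\partial_tf+c_x\partial_xf+g\,\partial_{c_x}f=I(f,f),\label{eq:B}\\
\partial_xg=1-\rho,\qquad\int_0^1g\,dx=0,\label{eq:P}
\end{gather}
where $\rho=\int f\,d\bm{c}$ has unit integral.
The total momentum is conserved, and we set it to zero.
The collision integral is defined by its weak form \cite{BP},
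\begin{equation}
\int\psi I\,d\bm{c}=\frac{\kappa}{2\pi}\int(\bm{w}\cdot\hat{\bm{\sigma}})_+\,\Delta\psi\,ff_*\,d\hat{\bm{\sigma}}\,d\bm{c}\,d\bm{c}_*.
\label{eq:weak}
\end{equation}
Here $\bm{w}=\bm{c}-\bm{c}_*$, $\bm{h}=\frac{1+\alpha}{2}(\bm{w}\cdot\hat{\bm{\sigma}})\hat{\bm{\sigma}}$, and
\begin{equation}
\Delta\psi=\psi(\bm{c}-\bm{h})+\psi(\bm{c}_*+\bm{h})-\psi(\bm{c})-\psi(\bm{c}_*).
\end{equation}
The parameter $\kappa=\pi\sigma^2\rho_0L/m$ is the box size in units of the mean free path.
We also put
\begin{equation}
\Lambda=\frac{1+\kappa}{\kappa\epsilon}>1.
\end{equation}

A solution is called \emph{regular} on $0\le t<t_*$ if $f\ge0$ is continuously differentiable, and $f$ and its first derivatives decay faster than any power of $|\bm{c}|$, uniformly in $x$ and on compact time intervals.
This justifies the integrations by parts below.

We need two properties of the collisions.
Both involve
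\begin{equation}
d(x)=\int|\bm{w}|^3ff_*\,d\bm{c}\,d\bm{c}_*,\qquad D=\int d(x)\,dx.
\end{equation}
For $\psi=|\bm{c}|^2/2$ one has $\Delta\psi=-\epsilon(\bm{w}\cdot\hat{\bm{\sigma}})^2/4$, so
\begin{equation}
\int\tfrac12|\bm{c}|^2I\,d\bm{c}=-\frac{\kappa\epsilon}{16}\,d(x).
\label{eq:loss}
\end{equation}
Next, let $\nabla\psi$ have Lipschitz constant $M$, and write
\begin{equation*}
\Delta\psi=\int_0^1\!\bm{h}\cdot\big[\nabla\psi(\bm{c}_*+\bm{h}-s\bm{h})-\nabla\psi(\bm{c}-s\bm{h})\big]ds.
\end{equation*}
The two arguments differ by $\bm{w}-\bm{h}$, whose length is at most $|\bm{w}|$.
Hence $|\Delta\psi|\le M|\bm{w}\cdot\hat{\bm{\sigma}}||\bm{w}|$, and
\begin{equation}
\left|\int\psi I\,d\bm{c}\right|\le\frac{\kappa M}{3}\,d(x).
\label{eq:coll}
\end{equation}
The collisional change of every such moment is thus bounded by a multiple of the energy loss.

We define the kinetic energy $K=\frac12\int|\bm{c}|^2f\,dx\,d\bm{c}$, its longitudinal part $\Kp=\frac12\int c_x^2f\,dx\,d\bm{c}$, and
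\begin{gather}
W=\tfrac12\int g^2dx=\tfrac12\int\rho g^2dx,\\
E=K-W,\qquad\cE=K+W.
\end{gather}
The two forms of $W$ agree by (\ref{eq:P}), and $E$ is the total energy.
In terms of the Fourier coefficients $\hat\rho_k$, with $k\in2\pi\mathbb{Z}$ and $|\hat\rho_k|\le1$,
\begin{equation}
W=\sum_{k\ne0}\frac{|\hat\rho_k|^2}{2k^2}\le\frac1{24}.
\label{eq:W}
\end{equation}
The mass current $j=\int c_xf\,d\bm{c}$ satisfies $\partial_tg=j$.
Equations (\ref{eq:loss}) and (\ref{eq:coll}) then give
\begin{gather}
\dot W=\int gj\,dx,\qquad|\dot W|\le2\sqrt{\Kp W},\label{eq:Wdot}\\
\dot E=-\frac{\kappa\epsilon}{16}D,\qquad|\dot\Kp-\dot W|\le\frac{\kappa}{3}D.\label{eq:Edot}
\end{gather}
Let $\cE_0=\cE(0)$.
Since $\cE=E+2W$ and $\dot\cE\le2\dot W\le2\cE$, we obtain
\begin{gather}
\cE(t)\le\min\{\cE_0+\tfrac1{12},\ \cE_0\ee^{2t}\},\label{eq:cE}\\
(1+\kappa)\int_0^tD\,ds=16\Lambda[E(0)-E(t)]\le16\Lambda(\cE_0+\tfrac1{24}).\label{eq:budget}
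\end{gather}

\subsection{Pair identity}
For two particles at $(x,\bm{c})$ and $(x_*,\bm{c}_*)$, let $y\in[-\frac12,\frac12)$ be $x-x_*$ modulo $1$.
Let $r=\int_{x_*}^{x_*+y}\rho\,dx'$ be the signed mass between them, so that $g(x)-g(x_*)=y-r$.
Brackets $\langle\cdot\rangle$ denote the average over pairs with weight $f(x,\bm{c})f(x_*,\bm{c}_*)$.
Because $dr=\rho\,dx$ at fixed $x_*$,
\begin{equation}
\langle\bm{1}_{|r|<a}\rangle\le2a\qquad(a>0).
\label{eq:r}
\end{equation}
Note also that $\langle w_x^2\rangle=4\Kp$ and $\langle|\bm{w}|^2\rangle=4K$.

Let $A(y)$ be periodic and Lipschitz except for a jump $[A]$ at $y=0$, and let $\nabla\varphi(\bm{w})$ have Lipschitz constant $M$.
Applying (\ref{eq:B}) to both particles gives
\begin{multline}
\frac{d}{dt}\langle A\varphi\rangle=[A]\int w_x\varphi\,ff_*\,dx\,d\bm{c}\,d\bm{c}_*+\langle A'w_x\varphi\rangle\\
+\langle A\,(y-r)\,\partial_{w_x}\varphi\rangle+R.
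\label{eq:pair}
\end{multline}
In the first term both particles are at the same point $x$, and $A'$ is the derivative away from the jump.
By (\ref{eq:coll}), the collision term obeys
\begin{equation}
|R|\le\tfrac23\kappa MD\sup|A|.
\label{eq:R}
\end{equation}

We use the periodic kernels
\begin{gather}
S(y)=\tfrac12\sgn y-y,\qquad S_\ell=S-A_\ell,\\
A_\ell(y)=\tfrac12\sgn y\,(1-|y|/\ell)_+,
\end{gather}
with $\sgn0=0$.
The field is $g=-S*\rho$.
The kernel $S_\ell$ is Lipschitz, with $S_\ell'=\bm{1}_{|y|<\ell}/(2\ell)-1$, and $g_\ell=-S_\ell*\rho$ is the field averaged over a distance $\ell$.

The choice $A=S$, $\varphi=w_x$ in (\ref{eq:pair}) gives the virial identity
\begin{equation}
\cB:=\int w_x^2ff_*\,dx\,d\bm{c}\,d\bm{c}_*=4\Kp+4W-2\ddot W,
\label{eq:virial}
\end{equation}
because $\langle Sw_x\rangle=-2\dot W$ and $\langle S(y-r)\rangle=-4W$.
On any time interval, H\"older's inequality yields
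\begin{equation}
\left(\int\cB\,dt\right)^3\le\left(\int D\,dt\right)^2\iint\rho^2\,dx\,dt.
\label{eq:holder}
\end{equation}
Since $\max_x\rho\ge\int\rho^2dx$, this relation will bound the peak density from below.

\subsection{Homogeneous solution}
Define the local temperature by $3\rho T=\int|\bm{c}-\bm{v}|^2f\,d\bm{c}$, where $\bm{v}$ is the flow velocity.
Jensen's inequality gives
\begin{equation}
d(x)\ge\rho^2(6T)^{3/2}.
\label{eq:jensen}
\end{equation}
A homogeneous solution has $\rho=1$, $g=0$, and $E=3T/2$.
Then (\ref{eq:Edot}) and (\ref{eq:jensen}) imply $dT^{-1/2}/dt\ge\sqrt6\,\kappa\epsilon/8$, so that
\begin{equation}
\kappa\epsilon\sqrt{T(t)}\le4/t.
\label{eq:haff}
\end{equation}
The left side is the ratio $\epsilon\omega/\sqrt{4\pi G\rho_0}$ of the linear criterion, with $\omega=\kappa\sqrt T$ in our units.
This confirms the first estimate of Sec.~\ref{sec:dim}.

\section{Nonlinear stability analysis\label{sec:nl}}
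We measure the distance from mechanical equilibrium on the scale $\ell$ by
\begin{equation}
\Gamma_\ell=2\Kp+\int\rho\,g_\ell^2\,dx.
\end{equation}
In the Appendix we construct, for each $0<\ell\le\frac14$, functionals $\Psi$ and $H\ge\Gamma_\ell$ such that every regular solution satisfies
\begin{gather}
\dot\Psi\ge H-73\ell^2-\frac{1+\kappa}{\ell}D,\label{eq:key1}\\
|\Psi|\le\min\left\{\frac H2,\ \frac{3\cE}{\ell}+\frac{\ell^2}{4}\right\}.\label{eq:key2}
\end{gather}
Take $0\le t\le t_1<t_*$.
Multiply (\ref{eq:key1}) at time $s$ by $\ee^{-|s-t|}$ and integrate by parts over $[0,t_1]$.
The first bound in (\ref{eq:key2}) absorbs the derivative of the weight, and the second controls the end points.
We find
\begin{equation}
\int_0^{t_1}\ee^{-|s-t|}\Gamma_\ell(s)\,ds\le300\ell^2+\frac{6\beta}{\ell},
\label{eq:basic}
\end{equation}
where
\begin{equation*}
\beta=\ee^{-t}\cE_0+\ee^{t-t_1}\cE(t_1)+(1+\kappa)\int_0^{t_1}\!\ee^{-|s-t|}D\,ds.
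\end{equation*}
In other words, the gas cannot stay out of equilibrium without dissipating energy.
No attempt is made to optimize numerical constants.

\subsection{Final state}
Take a finite or countable family of disjoint open intervals $I_i$ of the periodic box, with lengths $m_i$ and midpoints $x_i$.
We call
\begin{equation}
\mu(x)=1+\sum_i\big[m_i\,\delta(x-x_i)-\bm{1}_{I_i}(x)\big]
\label{eq:sheets}
\end{equation}
a \emph{sheet pattern}.
Each interval is a void whose mass has been collected at its center, and the density elsewhere is exactly the mean density.

\medskip\noindent\textbf{Result 1.}
\textit{Let $f$ be any regular solution, and put $t_c=\Lambda(1+\cE_0)$. For $t_c\le t<t_*$,}
\begin{equation}
\frac1t\int_0^t\Kp\,ds\le50\,(t_c/t)^{2/3}.
\label{eq:rate}
\end{equation}
\textit{If $t_*=\infty$, then $\Kp\to0$ and $W$ has a limit $W_\infty$. Every weak limit point of $\rho(\cdot,t)$ as $t\to\infty$ is a sheet pattern with}
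\begin{equation}
\sum_im_i^3=24W_\infty.
\label{eq:cubes}
\end{equation}
\textit{If $W_\infty=0$, then $\rho\to1$ weakly. If $W_\infty>0$, every limit pattern has a sheet of mass at least $\sqrt{24W_\infty}$, and}
\begin{equation}
\frac1{t^3}\int_t^{2t}\!\!\int\rho^2\,dx\,ds\to\infty.
\label{eq:t2}
\end{equation}

To prove (\ref{eq:rate}), integrate (\ref{eq:key1}) without a weight.
By (\ref{eq:key2}), (\ref{eq:cE}), and (\ref{eq:budget}),
\begin{equation}
2\int_0^t\Kp\,ds\le73\ell^2t+\frac{\ell^2}{2}+\frac{22t_c}{\ell}.
\end{equation}
The choice $\ell=\frac14(t_c/t)^{1/3}$ gives the claim.

Now suppose that $t_*=\infty$, and let $t_1\to\infty$ in (\ref{eq:basic}).
Since $\cE$ is bounded and $D$ is integrable, $\beta\to0$ as $t\to\infty$.
Thus, for every $\ell\le\frac14$,
\begin{equation}
\limsup_{t\to\infty}\int_t^{t+1}\Gamma_\ell\,ds\le900\ell^2.
\label{eq:limsup}
\end{equation}
As $\ell$ is arbitrary, $\int_t^{t+1}\Kp\,ds\to0$.
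By (\ref{eq:Wdot}), the oscillation of $W$ on $[t,t+1]$ tends to zero.
By (\ref{eq:Edot}), $\Kp-W$ converges, so the oscillation of $\Kp$ on $[t,t+1]$ also tends to zero.
Hence $\Kp\to0$, and $W$ converges.

Next, let $\rho(t_n)\to\mu$ weakly along a sequence $t_n\to\infty$.
Because $\int|j|\,dx\le\sqrt{2\Kp}\to0$, the continuity equation shows that $\rho(t_n+s)\to\mu$ for each $s\in[0,1]$.
The kernel $S_\ell$ is Lipschitz, so $g_\ell(t_n+s)\to-S_\ell*\mu$ uniformly in $x$.
Then (\ref{eq:limsup}) gives $\int(S_\ell*\mu)^2d\mu\le900\ell^2$.
As $\ell\to0$, $S_\ell\to S$ boundedly at every point, including $y=0$.
Therefore
\begin{equation}
S*\mu=0\qquad\mu\text{-almost everywhere}.
\label{eq:forcefree}
\end{equation}

To solve (\ref{eq:forcefree}), consider $q(x)=x+(S*\mu)(x)$ on the real line.
This function is nondecreasing, has derivative $\mu$, and takes the midpoint value at each jump.
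Let $X(q)$ be its generalized inverse, so that $\mu$ is the image of the uniform measure under $X$.
An atom of mass $m_i$ at $x_i$ corresponds to an interval $I_i$ of length $m_i$ on which $X=x_i$.
These intervals are disjoint, and (\ref{eq:forcefree}) says that $x_i$ is the midpoint of $I_i$.
For almost every $q$ outside them, $q=X+(S*\mu)(X)=X$.
Hence $\mu$ has the form (\ref{eq:sheets}).

The field of this pattern vanishes outside the voids and is a sawtooth inside each one, contributing $m_i^3/24$ to $W$.
The series (\ref{eq:W}) converges uniformly, so $W$ is continuous under weak limits.
This proves (\ref{eq:cubes}).
The bound on the largest sheet follows from $\sum m_i\le1$.

Finally, $\dot W$ is bounded, so (\ref{eq:virial}) gives $\int_t^{2t}\cB\,ds=4W_\infty t+o(t)$.
Since $\int_t^{2t}D\,ds\to0$, inequality (\ref{eq:holder}) implies (\ref{eq:t2}).
This completes the proof.

The same energy budget controls the temperature.
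By (\ref{eq:jensen}) and the Cauchy--Schwarz inequality,
\begin{equation}
\int_0^{t_*}\!\!\left(\int\rho\,T^{3/4}dx\right)^2\!dt\le6^{-3/2}\int_0^{t_*}\!D\,dt<\infty.
\label{eq:temp}
\end{equation}
In this mass-averaged sense, the heating that marks the Jeans instability in linear theory is transient.

\subsection{Condition for collapse}
We now ask which of the two outcomes occurs.
For a wavenumber $k\ne0$, define
\begin{equation}
z(t)=\hat\rho_k+\partial_t\hat\rho_k,\qquad Z=\frac{|z(0)|}{24k^2\sqrt{\cE_0}}.
\end{equation}
The quantity $z$ is the amplitude of the growing Jeans mode of a cold gas.

\medskip\noindent\textbf{Result 2.}
\textit{(a) Suppose that $E(t_1)\le-\eta<0$ at some time $t_1$. For $1/(6\eta)\le t<t_*-t_1$,}
\begin{equation}
\frac1t\int_{t_1}^{t_1+t}\!\!\int\rho^2\,dx\,ds\ge18\kappa^2\epsilon^2\eta^3t^2.
\label{eq:growth}
\end{equation}
\textit{If $t_*=\infty$, then $W_\infty\ge\eta$.}

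\noindent\textit{(b) Suppose that $\cE_0\le\frac12$ and that the solution is regular up to $t_1=2+\frac32\ln(1/\cE_0)$. Then}
\begin{equation}
E(t_1)\le2\cE_0-\frac{Z^3}{16\Lambda}.
\label{eq:Et1}
\end{equation}
\textit{In particular, (a) applies with $\eta=Z^3/(32\Lambda)$ whenever}
\begin{equation}
Z^3\ge64\Lambda\cE_0.
\label{eq:criterion}
\end{equation}

For (a), note that after $t_1$ we have $K\le W$ and $\eta\le W\le\frac1{24}$, so $|\dot W|\le\frac1{12}$.
Over an interval of length $t\ge1/(6\eta)$, identity (\ref{eq:virial}) gives $\int\cB\,ds\ge4\eta t-\frac13\ge2\eta t$.
The energy can fall by at most $\frac1{24}$ after $t_1$, so $\int D\,ds\le2/(3\kappa\epsilon)$.
Inserting these bounds in (\ref{eq:holder}) proves (\ref{eq:growth}).

For (b), write the momentum balance as $\partial_tj=g-\partial_x\Pi$, where
\begin{equation}
\Pi=\int c_x^2f\,d\bm{c}+\tfrac12g^2,\qquad\int\Pi\,dx=2\Kp+W.
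\end{equation}
Together with the continuity equation, this gives the exact relation $\dot z=z-k^2\hat\Pi_k$.
Since $\Pi\ge0$,
\begin{equation}
\frac{|z(0)|}{k^2}\le\ee^{-t_1}\frac{|z(t_1)|}{k^2}+\int_0^{t_1}\ee^{-s}(2\Kp+W)\,ds.
\label{eq:duhamel}
\end{equation}
We also have $|z|=|k||\hat g_k+\hat j_k|\le2|k|\sqrt{\cE}$, and $\cE\le1$ by (\ref{eq:cE}).
Thus $Z<1$, and the first term on the right of (\ref{eq:duhamel}) is at most $\cE_0$.
Put
\begin{equation}
b=2\cE_0+(1+\kappa)\int_0^{t_1}D\,ds.
\end{equation}
We claim that $b\ge Z^3$, and we may assume $b\le1$.

Split the integral in (\ref{eq:duhamel}) at the time $\tau$ defined by $\ee^{\tau}=5b^{1/3}/\sqrt{\cE_0}$.
This time satisfies $\tau>0$ and $\ee^{\tau-t_1}\le\cE_0$.
By (\ref{eq:cE}), the interval $[0,\tau]$ contributes at most $2\cE_0(\ee^\tau-1)$.
For the remainder, use (\ref{eq:basic}) with $t=\tau$, so that $\beta\le b$, and with $\ell=b^{1/3}/4$.
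This gives
\begin{equation}
\int_\tau^{t_1}\ee^{\tau-s}\Kp\,ds\le22\,b^{2/3}.
\end{equation}
Moreover, $W\le\Kp+b$ on $[0,t_1]$ by (\ref{eq:Edot}).
The interval $[\tau,t_1]$ therefore contributes at most $67\,\ee^{-\tau}b^{2/3}$.
Altogether,
\begin{equation}
\frac{|z(0)|}{k^2}\le2\cE_0\ee^{\tau}+67\,\ee^{-\tau}b^{2/3}\le24\sqrt{\cE_0}\,b^{1/3},
\end{equation}
which is the claim.
By (\ref{eq:budget}), $E(t_1)\le E(0)-(Z^3-2\cE_0)/(16\Lambda)$, and (\ref{eq:Et1}) follows.

As an application, impose a density wave on a homogeneous solution $F(\bm{c})$ of temperature $T$:
\begin{equation}
f=(1+\delta\cos2\pi x)F(\bm{c}),\qquad0<\delta<1.
\end{equation}
Let $\theta=2\pi\sqrt T$.
This is the ratio $k/k_J$ of the wavenumber to the Jeans wavenumber, which in physical units is $k_J=\sqrt{4\pi G\rho_0m/T}$.
Then $K=6\theta^2/(16\pi^2)$, $W=\delta^2/(16\pi^2)$, and
\begin{equation}
Z=\frac{\delta}{48\pi\sqrt{6\theta^2+\delta^2}}.
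\end{equation}
If $\delta>\sqrt6\,\theta$, the energy is negative from the start.
Otherwise $Z\ge\delta/(523\,\theta)$ and $\cE_0\le\theta^2/13$, so (\ref{eq:criterion}) holds for $\delta\ge900\Lambda^{1/3}\theta^{5/3}$.
Hence the gas either becomes singular in finite time or collapses into sheets whenever $\delta>\delta_c$, where
\begin{equation}
\delta_c=\min\left\{\sqrt6\,\frac{k}{k_J},\ 900\Lambda^{1/3}\left(\frac{k}{k_J}\right)^{5/3}\right\}.
\label{eq:threshold}
\end{equation}

By (\ref{eq:haff}), a homogeneous gas that has cooled for a time $t$ has $k/k_J\le8\pi/(\kappa\epsilon t)$, whatever its initial temperature.
The threshold thus decays at least as fast as $t^{-5/3}$, for every $G>0$, $\epsilon>0$, and box size.

The resulting sheet need not become lighter as $\delta\to0$.
If $\delta\ge k/k_J$, then $Z\ge1/400$, and (\ref{eq:criterion}) holds for all small enough $\delta$.
For $t_*=\infty$, Results 1 and 2 then give a sheet with at least the fraction $10^{-4}\Lambda^{-1/2}$ of the total mass, independently of $\delta$.

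\subsection{Isolated slab}
We now drop the Jeans swindle and consider a slab with mass $\Sigma$ per unit area in empty space.
We keep the same units, with $L$ arbitrary and $\rho_0=\Sigma/L$, so that $\kappa=\pi\sigma^2\Sigma/m$ is the optical depth.
Equation (\ref{eq:B}) holds on the whole line, with
\begin{equation}
g=\frac12-\int_{-\infty}^x\rho\,dx'.
\end{equation}
Regular solutions are now also required to decay rapidly in $x$, and the center of mass is at rest at the origin.
With $y=x-x_*$, the potential energy is $U=\frac14\langle|y|\rangle$.
The energy $E=K+U\ge0$ again obeys $\dot E=-\kappa\epsilon D/16$.
The pair identity (\ref{eq:pair}) holds with $y-r$ replaced by $-r$.

\medskip\noindent\textbf{Result 3.}
\textit{For every regular slab, the mean speed $J=\int|\bm{c}|f\,dx\,d\bm{c}$ satisfies}
\begin{equation}
\int_0^{t_*}J\,dt\le1280\,\Lambda E(0).
\label{eq:path}
\end{equation}
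\textit{For $24\sqrt{E(0)}\le t<t_*$,}
\begin{equation}
\frac1t\int_0^t\!\!\int\rho^2\,dx\,ds\ge\left(\frac{\kappa\epsilon}{16E(0)}\right)^2\frac{t^2}{12^3}.
\label{eq:slabgrowth}
\end{equation}
\textit{If $t_*=\infty$, then $E\to0$, so that $f\to\delta(x)\delta(\bm{c})$ weakly.}
\medskip

Inequality (\ref{eq:path}) says that the mean distance a grain ever travels is finite.
To prove it, take $A=\frac12\sgn y$ and $\varphi=w_x|\bm{w}|$.
Then $M\le3$, $w_x\varphi\le|\bm{w}|^3$, and $\partial_{w_x}\varphi\ge|\bm{w}|$.
Equations (\ref{eq:pair}) and (\ref{eq:R}) give
\begin{equation}
\frac{d}{dt}\langle A\varphi\rangle\le(1+\kappa)D-\tfrac12\langle|r||\bm{w}|\rangle.
\end{equation}
Since $|\langle A\varphi\rangle|\le2E(0)$, we obtain $\int\langle|r||\bm{w}|\rangle\,dt\le40\Lambda E(0)$.

The weight $|r|$ can be removed.
Given particles 1 and 2, at least half of the mass consists of particles 3 with $|r_{13}|\ge\frac18$ and $|r_{23}|\ge\frac18$.
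For each of these,
\begin{equation}
|\bm{w}_{12}|\le8\big(|r_{13}||\bm{w}_{13}|+|r_{23}||\bm{w}_{23}|\big).
\end{equation}
Averaging over all three particles gives $\langle|\bm{w}|\rangle\le32\langle|r||\bm{w}|\rangle$.
Since the total momentum vanishes, $J\le\langle|\bm{w}|\rangle$, and (\ref{eq:path}) follows.

With the same $A$ and with $\varphi=w_x$, identity (\ref{eq:pair}) reads $d\langle Aw_x\rangle/dt=\cB-\frac16$, because $\langle|r|\rangle=\frac13$.
Here $|\langle Aw_x\rangle|\le\sqrt{E(0)}$, so $\int_0^t\cB\,ds\ge t/12$ for $t\ge24\sqrt{E(0)}$.
Together with $\int D\,dt\le16E(0)/(\kappa\epsilon)$ and (\ref{eq:holder}), this proves (\ref{eq:slabgrowth}).

Finally, let $t_*=\infty$.
As $|g|\le\frac12$, we have $|\dot K|\le J/2+\kappa\epsilon D/16$, so $K$ has a limit $K_\infty$.
We must exclude that this energy is carried by a vanishing mass of fast particles.
For $a>0$, let $\psi_a=(|\bm{c}|-a)_+^2$.
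Its gradient has Lipschitz constant $2$ and is bounded by $2|\bm{c}|$, so
\begin{equation}
\frac{d}{dt}\int\psi_af\,dx\,d\bm{c}\le J+\kappa D.
\end{equation}
Now use $|\bm{c}|^2\le4\psi_a+2a|\bm{c}|$ along a sequence of times tending to infinity on which $J\to0$.
For every $t$ and $a$, we find
\begin{equation}
K_\infty\le2\int\psi_af(t)\,dx\,d\bm{c}+2\int_t^\infty(J+\kappa D)\,ds.
\end{equation}
Letting $a\to\infty$ and then $t\to\infty$ gives $K_\infty=0$.
The virial theorem for the slab,
\begin{equation}
\frac12\frac{d^2}{dt^2}\int x^2\rho\,dx=2\Kp-U,
\end{equation}
then forces $\lim U=\lim E$ to vanish, since otherwise $\int x^2\rho\,dx$ would become negative.
As $\int|x|\rho\,dx\le4U$, this completes the proof.

\section{Concluding remarks\label{sec:end}}
We have analyzed the plane-symmetric dynamics of self-gravitating granular gas at arbitrary amplitude, inelasticity, and mean free path.
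The ratio $\epsilon\omega_0/\sqrt{G\rho_0}$ of Ref.~\cite{Tanogami} describes the first stage of the evolution, but it does not separate two kinds of final state.
On both sides of that crossover, a regular solution comes to rest along the axis and approaches the patterns (\ref{eq:sheets}), and a density wave above the threshold (\ref{eq:threshold}) collapses.
Both effects are needed for this outcome.
Without gravity every cold static density profile is an equilibrium, and without inelasticity a layer of finite thickness can be supported by pressure forever.

The results have several limits.
We have not shown that large solutions remain regular.
If one breaks down at a finite time, the statements about $t\to\infty$ do not apply to it, while (\ref{eq:rate}), (\ref{eq:growth}), (\ref{eq:Et1}), (\ref{eq:path}), and (\ref{eq:slabgrowth}) hold until the breakdown.
In the periodic box we have determined all possible limit patterns and their common value of $\sum m_i^3$, but we have not proved convergence to a single pattern.
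Condition (\ref{eq:threshold}) is sufficient, and we do not claim that it is sharp.

Within the model the density grows without bound.
In a real system this means that the gas leaves the dilute regime, after which the finite size of the grains and their direct attraction become important.
These effects, and the fragmentation of the sheets under perturbations that break the plane symmetry, remain to be studied.

\appendix*
\section{}
We prove (\ref{eq:key1}) and (\ref{eq:key2}) for $0<\ell\le\frac14$.

First, let $V=\int jg_\ell\,dx=-\frac12\langle S_\ell w_x\rangle$.
With $A=S_\ell$ and $\varphi=w_x$, identity (\ref{eq:pair}) has no contact term and no collision term.
It gives
\begin{equation}
\dot V=2\Kp+\int\rho gg_\ell\,dx-\frac{1}{4\ell}\langle w_x^2\bm{1}_{|y|<\ell}\rangle.
\label{eq:V}
\end{equation}
Since $g-g_\ell=-A_\ell*\rho$ and $A_\ell$ is odd,
\begin{equation*}
\int\rho g_\ell(g-g_\ell)\,dx=-\tfrac12\big\langle A_\ell(y)\,[g_\ell(x)-g_\ell(x_*)]\big\rangle.
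\end{equation*}
Suppose that $0<y<\ell$.
A window of half-width $\ell$ centered at any point between $x_*$ and $x$ contains the mass $r$.
Hence $\partial_xg_\ell\le1-r/(2\ell)$ between the two particles, and
\begin{equation*}
A_\ell(y)[g_\ell(x)-g_\ell(x_*)]\le|yA_\ell|\bm{1}_{|r|<2\ell}\le\frac{\ell}{8}\bm{1}_{|r|<2\ell}.
\end{equation*}
The same bound holds for $y<0$ by symmetry.
From (\ref{eq:r}) we obtain
\begin{equation}
\int\rho gg_\ell\,dx\ge\int\rho g_\ell^2\,dx-\frac{\ell^2}{4}.
\label{eq:ggl}
\end{equation}
With $gg_\ell\le(g^2+g_\ell^2)/2$, this also gives $\int\rho g_\ell^2\,dx\le2W+\ell^2/2$.
Therefore
\begin{equation}
|V|\le\tfrac12\Gamma_\ell\le\cE+\ell^2/4.
\label{eq:Vbound}
\end{equation}

Next, we control the last term of (\ref{eq:V}) with
\begin{equation}
Y=\langle A_{2\ell}(y)\,w_x|w_x|\rangle.
\end{equation}
Put $a=|A_{2\ell}(y)|\le\frac12$.
In (\ref{eq:pair}) we now have $[A]=1$ and $M=2$, the contact term is at most $D$, and $|R|\le\kappa D$.
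The quantities $A_{2\ell}$, $y$, and $r$ have the same sign, so
\begin{gather}
-\dot Y\ge\langle p\,\bm{1}_{|y|<2\ell}\rangle-(1+\kappa)D,\\
p=\frac{|w_x|^3}{4\ell}+2a\,(|r|-|y|)\,|w_x|.
\end{gather}
Let $|y|<2\ell$.
If $|r|\ge4\ell$, the attraction of the mass between the particles dominates, and
\begin{equation*}
p\ge\frac{|w_x|^3}{4\ell}+4\ell a|w_x|\ge2\sqrt a\,w_x^2.
\end{equation*}
If $|r|<4\ell$, we use $a|y|\le\ell/4$ and write $|w_x|=s\ell$ to get
\begin{equation*}
p-2\sqrt a\,w_x^2\ge\ell^2\left(\frac{s^3}{4}-\sqrt2s^2-\frac s2\right)\ge-9\ell^2.
\end{equation*}
The cubic takes its minimum over $s\ge0$ at $s=\frac23(2\sqrt2+\sqrt{19/2})$, where it exceeds $-8.7$.
By (\ref{eq:r}), pairs of the second kind have total weight at most $8\ell$.
With $N=2\langle\sqrt a\,w_x^2\rangle$ we thus find
\begin{equation}
-\dot Y\ge N-72\ell^3-(1+\kappa)D.
\label{eq:Y}
\end{equation}
Because $a\ge\frac14$ for $|y|<\ell$ and $a\le\frac12$ everywhere,
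\begin{equation}
\langle w_x^2\bm{1}_{|y|<\ell}\rangle\le N,\qquad|Y|\le\min\{\tfrac38N,\ 2\Kp\}.
\label{eq:N}
\end{equation}

Finally, define
\begin{equation}
\Psi=V-\frac Y\ell,\qquad H=\Gamma_\ell+\frac{3N}{4\ell}.
\end{equation}
Combining (\ref{eq:V}), (\ref{eq:ggl}), (\ref{eq:Y}), and the first bound in (\ref{eq:N}) gives (\ref{eq:key1}).
Combining (\ref{eq:Vbound}) with the second bound in (\ref{eq:N}) gives (\ref{eq:key2}).

\end{document}
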